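\documentclass[reqno,10pt]{amsart}

\usepackage[a4paper,left=25mm,right=25mm,top=30mm,bottom=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Ical}{\mathcal{I}}
\newcommand{\Jcal}{\mathcal{J}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Tcal}{\mathcal{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\weakly}{\rightharpoonup}
\DeclareMathOperator*{\argmin}{arg\,min}
\renewcommand{\leq}{\leqslant}
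\renewcommand{\geq}{\geqslant}

\title[Relaxation in bi-level parameter learning]{A short proof of the relaxation theorem for bi-level parameter learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of a theorem by Davoli, Ferreira, Kreisbeck, \& Sch\"onberger on bi-level parameter learning in image denoising. The theorem identifies the relaxation of the upper-level functional with its extension via Gamma-limits, provided that the regularizers Mosco-converge and the limit problems at the boundary of the parameter set are uniquely solvable. Our starting point is that the training error and the fidelity term differ by an affine function. Moving this function into the regularizer makes the training error a summand of the reconstruction functional, and both bounds for the relaxation then follow from one chain of inequalities. The argument needs neither the general theory of Gamma-convergence nor the strong convergence of the reconstructions. It covers the theorem in full, including nonconvex regularizers, finitely many training pairs, and first countable parameter spaces.
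\end{abstract}

\maketitle

\section{Introduction}

In variational denoising, a corrupted image $u^\eta\in L^2(\Omega)$ is restored by minimizing the sum of a fidelity term and a regularizer,
\[
\Jcal_\lambda(u)=\norm{u-u^\eta}^2_{L^2(\Omega)}+\Rcal_\lambda(u),\qquad u\in L^2(\Omega).
\]
The best-known instance is the total variation model of Rudin, Osher, \& Fatemi \cite{ROF92}. The outcome depends on the parameter $\lambda\in\Lambda$, which may be a weight, an exponent, or an order of differentiation. When the clean image $u^c$ is available for training, one can learn $\lambda$ by solving
\begin{align*}
(\text{Upper-level})\qquad&\text{Minimize}\ \ \Ical(\lambda):=\inf_{w\in K_\lambda}\norm{w-u^c}^2_{L^2(\Omega)}\ \ \text{over }\lambda\in\Lambda,\\
(\text{Lower-level})\qquad&K_\lambda:=\argmin_{u\in L^2(\Omega)}\Jcal_\lambda(u).
\end{align*}

Whether this problem has a solution depends on the set $\Lambda$. Holler, Kunisch, \& Barnard \cite{HKB18} prove existence for weights in a compact range, whereas De Los Reyes, Sch\"onlieb, \& Valkonen \cite{DSV16} admit the degenerate weights $0$ and $\infty$; see also \cite{EGS23} on the positivity of optimal weights. For general families of regularizers, Davoli, Ferreira, Kreisbeck, \& Sch\"onberger \cite{DFKS23} extend the scheme to the closure $\overline\Lambda$ by taking $\Gamma$-limits of the reconstruction functionals. Their main result \cite[Theorem~2.5]{DFKS23} states that the extended upper-level functional $\overline\Ical$ is the relaxation $\Ical^{\rm rlx}$ of $\Ical$ whenever
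\begin{itemize}
\item[$(i)$] the regularizers Mosco-converge along convergent sequences of parameters, and
\item[$(ii)$] the limit problems at the points of $\overline\Lambda\setminus\Lambda$ have unique solutions.
\end{itemize}
The difficulty is that reconstructions are a priori only weakly compact, while the training error is not weakly continuous. As pointed out in \cite{DFKS23}, this is why the earlier relaxation results for control problems by Belloni, Buttazzo, \& Freddi \cite{BBF93} do not apply.

The proof in \cite{DFKS23}, which is the only one we know of, treats the two inequalities separately. The bound $\overline\Ical\leq\Ical^{\rm rlx}$ comes from the theorem on convergence of minimizers under $\Gamma$-convergence. For the opposite bound, a further result from \cite{Dal93} gives weak convergence of the reconstructions and convergence of the minimal energies. From this one deduces convergence of the fidelity terms, then strong convergence of the reconstructions, and finally convergence of the training errors. For convex regularizers, the strong convergence is part of Attouch's theorem on resolvents \cite[Theorem~3.26]{Att84}; see Ba\v{c}\'ak \cite{Bac15} for a version in Hadamard spaces.

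In this note, we reach the training error directly. Since the difference
\[
\norm{u-u^\eta}^2_{L^2(\Omega)}-\norm{u-u^c}^2_{L^2(\Omega)}
\]
is affine in $u$, it is weakly continuous and can be absorbed into the regularizer without affecting the liminf inequality. In other words, we may center the fidelity term at the clean image, where it \emph{is} the training error. A single chain of inequalities, \eqref{eq:chain} below, then shows that every limit inferior in the definition of $\Ical^{\rm rlx}(\lambda)$ equals the training error of some solution to the limit problem. This gives both bounds at once. Apart from the definitions, we use only that bounded sequences in $L^2$ have weakly convergent subsequences and that the norm is weakly lower semicontinuous.

The note is organized as follows. Section~\ref{sec:setting} fixes the setting. Section~\ref{sec:proof} contains the theorem and its proof, followed by a discussion of the uniqueness assumption and of the ideas taken from earlier work.

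\section{Setting up the bi-level framework}\label{sec:setting}

We work in the setting of \cite[Section~2]{DFKS23}. Let $\Omega\subset\R^n$ be non-empty, open, and bounded, let $N\in\N$, and let $u^c,u^\eta\in L^2(\Omega;\R^N)$ be the vectors of clean and noisy training images. We write $\norm{\cdot}$ and $\langle\cdot,\cdot\rangle$ for the norm and the inner product of $L^2(\Omega;\R^N)$, and denote the training error by
\[
\Ecal(u):=\norm{u-u^c}^2\qquad\text{for }u\in L^2(\Omega;\R^N).
\]
The parameter set $\Lambda$ is a subset of a first countable topological space, so that each point of its closure $\overline\Lambda$ is the limit of a sequence in $\Lambda$. For every $\lambda\in\Lambda$, we are given a regularizer $\Rcal_\lambda:L^2(\Omega)\to[0,\infty]$ such that
\begin{equation}\label{eq:H}\tag{H}
\Rcal_\lambda\not\equiv\infty\quad\text{and}\quad\Rcal_\lambda\text{ is weakly lower semicontinuous on }L^2(\Omega).
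\end{equation}
The reconstruction functional for the $j$th image, $j\in\{1,\dots,N\}$, is
\[
\Jcal_{\lambda,j}(u):=\norm{u-u^\eta_j}^2_{L^2(\Omega)}+\Rcal_\lambda(u)\qquad\text{for }u\in L^2(\Omega),
\]
and the training scheme consists of minimizing
\begin{equation}\label{eq:T}\tag{$\Tcal$}
\Ical(\lambda):=\inf_{w\in K_\lambda}\Ecal(w)\quad\text{over }\lambda\in\Lambda,\qquad\text{where }K_\lambda:=\prod_{j=1}^N\argmin_{L^2(\Omega)}\Jcal_{\lambda,j}.
\end{equation}
By \eqref{eq:H} and the direct method, $K_\lambda$ is non-empty. The relaxation of $\Ical$ is
\begin{equation}\label{eq:rlx}
\Ical^{\rm rlx}(\lambda):=\inf\Big\{\liminf_{k\to\infty}\Ical(\lambda_k):(\lambda_k)_k\subset\Lambda,\ \lambda_k\to\lambda\Big\}\qquad\text{for }\lambda\in\overline\Lambda.
\end{equation}

\begin{definition}[$\Gamma$- and Mosco-convergence]\label{def:gamma}
Let $\Fcal_k,\Fcal:L^2(\Omega)\to[0,\infty]$. We call $\Fcal$ the weak $\Gamma$-limit of $(\Fcal_k)_k$ if the following holds for every $u\in L^2(\Omega)$:
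\begin{itemize}
\item (Liminf inequality) $\Fcal(u)\leq\liminf_{k\to\infty}\Fcal_k(u_k)$ whenever $u_k\weakly u$;
\item (Recovery sequence) $\limsup_{k\to\infty}\Fcal_k(u_k)\leq\Fcal(u)$ for some sequence $u_k\weakly u$.
\end{itemize}
If the recovery sequences can be chosen to converge strongly, $\Fcal$ is called the Mosco-limit of $(\Fcal_k)_k$.
\end{definition}

Such limits are unique, as one sees by applying the liminf inequality for one limit to the recovery sequences of another. A limit as $\lambda'\to\lambda$ always means a common limit along \emph{all} sequences in $\Lambda$ that converge to $\lambda$; in particular, we are free to pass to subsequences. The extended scheme is built from the weak $\Gamma$-limits
\begin{equation}\label{eq:gamma}
\overline\Jcal_{\lambda,j}:=\Gamma(w\text{-}L^2)\text{-}\lim_{\lambda'\to\lambda}\Jcal_{\lambda',j},\qquad\lambda\in\overline\Lambda,
\end{equation}
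and consists of minimizing
\begin{equation}\label{eq:Tbar}\tag{$\overline\Tcal$}
\overline\Ical(\lambda):=\inf_{w\in\overline K_\lambda}\Ecal(w)\quad\text{over }\lambda\in\overline\Lambda,\qquad\text{where }\overline K_\lambda:=\prod_{j=1}^N\argmin_{L^2(\Omega)}\overline\Jcal_{\lambda,j}.
\end{equation}
The next lemma only unpacks these definitions. Its content is also noted in \cite{DFKS23}.

\begin{lemma}\label{lem:ext}
Assume \eqref{eq:H}, and suppose that the Mosco-limits
\begin{equation}\label{eq:mosco}
\overline\Rcal_\lambda:=\mathrm{Mosc}(L^2)\text{-}\lim_{\lambda'\to\lambda}\Rcal_{\lambda'}
\end{equation}
exist for all $\lambda\in\overline\Lambda$. Then the limits \eqref{eq:gamma} exist, and $\overline\Jcal_{\lambda,j}=\norm{\,\cdot-u^\eta_j}^2_{L^2(\Omega)}+\overline\Rcal_\lambda$. If $\lambda\in\Lambda$, then $\overline\Rcal_\lambda=\Rcal_\lambda$, and hence $\overline\Ical(\lambda)=\Ical(\lambda)$.
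\end{lemma}

\begin{proof}
The fidelity term is weakly lower semicontinuous and strongly continuous, so adding it preserves both the liminf inequality and strongly convergent recovery sequences. For $\lambda\in\Lambda$, take $\lambda_k=\lambda$ in \eqref{eq:mosco}; by \eqref{eq:H}, the constant sequence $(\Rcal_\lambda)_k$ has the Mosco-limit $\Rcal_\lambda$.
\end{proof}

\section{Identifying the relaxation by recentering the fidelity term}\label{sec:proof}

The following is \cite[Theorem~2.5]{DFKS23}. The existence of the limits \eqref{eq:gamma}, which is an additional hypothesis there, follows from $(i)$ by Lemma~\ref{lem:ext}.

\begin{theorem}[Extension equals relaxation]\label{thm:main}
Assume \eqref{eq:H} and that
\begin{itemize}
\item[$(i)$] the Mosco-limits \eqref{eq:mosco} exist for all $\lambda\in\overline\Lambda$;
\item[$(ii)$] $\overline K_\lambda$ has exactly one element for all $\lambda\in\overline\Lambda\setminus\Lambda$.
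\end{itemize}
Then $\overline\Ical=\Ical^{\rm rlx}$ on $\overline\Lambda$.
\end{theorem}

For the proof, we add up the $N$ reconstruction functionals and expand the square around $u^c$. For $u\in L^2(\Omega;\R^N)$ and $\lambda\in\Lambda$, this gives
\begin{equation}\label{eq:recenter}
\Jcal_\lambda(u):=\sum_{j=1}^N\Jcal_{\lambda,j}(u_j)=\Ecal(u)+\Scal_\lambda(u),
\end{equation}
where
\[
\Scal_\lambda(u):=\sum_{j=1}^N\Rcal_\lambda(u_j)+2\langle u,u^c-u^\eta\rangle+\norm{u^\eta}^2-\norm{u^c}^2.
\]
By Lemma~\ref{lem:ext}, the same formulas hold with bars on $\Jcal$, $\Scal$, and $\Rcal$ for $\lambda\in\overline\Lambda$. Since the affine part is weakly continuous, the liminf inequality in $(i)$ yields
\begin{equation}\label{eq:S}
\overline\Scal_\lambda(w)\leq\liminf_{k\to\infty}\Scal_{\lambda_k}(w_k)\qquad\text{whenever }\lambda_k\to\lambda\text{ and }w_k\weakly w.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
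Fix $\lambda\in\overline\Lambda$. We have $\overline\Rcal_\lambda\not\equiv\infty$, by \eqref{eq:H} if $\lambda\in\Lambda$ and by $(ii)$ otherwise. Thus, $m:=\inf\overline\Jcal_\lambda$ is finite, and the elements of $\overline K_\lambda$ are exactly the minimizers of the sum $\overline\Jcal_\lambda$.

Let $(\lambda_k)_k\subset\Lambda$ be any sequence converging to $\lambda$, and set $L:=\liminf_{k\to\infty}\Ical(\lambda_k)$. After passing to a subsequence, we can choose $w_k\in K_{\lambda_k}$ with $\Ecal(w_k)\to L$. Comparing the minimizers $w_k$ with componentwise recovery sequences for an arbitrary $v\in L^2(\Omega;\R^N)$ gives $\limsup_{k\to\infty}\Jcal_{\lambda_k}(w_k)\leq\overline\Jcal_\lambda(v)$, so that
\begin{equation}\label{eq:upper}
\limsup_{k\to\infty}\Jcal_{\lambda_k}(w_k)\leq m.
\end{equation}
As $\norm{w_k-u^\eta}^2\leq\Jcal_{\lambda_k}(w_k)$, the sequence $(w_k)_k$ is bounded. Hence, $L<\infty$ and $w_k\weakly w$ along a further subsequence. Now
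\begin{equation}\label{eq:chain}
m\ \leq\ \overline\Jcal_\lambda(w)\ =\ \Ecal(w)+\overline\Scal_\lambda(w)\ \leq\ L+\overline\Scal_\lambda(w)\ \leq\ \liminf_{k\to\infty}\Jcal_{\lambda_k}(w_k)\ \leq\ m,
\end{equation}
where the last three inequalities follow, in this order, from the weak lower semicontinuity of $\Ecal$, from \eqref{eq:recenter} with \eqref{eq:S}, and from \eqref{eq:upper}. All members of \eqref{eq:chain} therefore equal the finite number $m$, which means that
\begin{equation}\label{eq:key}
w\in\overline K_\lambda\qquad\text{and}\qquad L=\Ecal(w).
\end{equation}

In particular, $L\geq\overline\Ical(\lambda)$ for every sequence in \eqref{eq:rlx}. Equality holds for every such sequence if $\lambda\notin\Lambda$, by \eqref{eq:key} and $(ii)$, and for the constant sequence if $\lambda\in\Lambda$, by Lemma~\ref{lem:ext}. Hence, $\Ical^{\rm rlx}(\lambda)=\overline\Ical(\lambda)$.
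\end{proof}

\begin{remark}\label{rem:by}
a) Applying \eqref{eq:key} to a sequence with $L=\overline\Ical(\lambda)$ shows that the infimum defining $\overline\Ical(\lambda)$ is attained. It may thus be written as a minimum, as is done in \cite{DFKS23}.\smallskip

b) The proof remains valid word for word if $(ii)$ is weakened to
\begin{itemize}
\item[$(ii')$] for all $\lambda\in\overline\Lambda\setminus\Lambda$, one has $\overline\Rcal_\lambda\not\equiv\infty$ and $\Ecal$ is constant on $\overline K_\lambda$.
\end{itemize}
\end{remark}

The constancy of $\Ecal$ in $(ii')$ cannot be weakened by any condition on the limit problem alone, as the following example in the spirit of \cite[Example~2.7\,b)]{DFKS23} shows.

\begin{example}
Let $N=1$, let $\Rcal:L^2(\Omega)\to[0,\infty]$ have the two properties in \eqref{eq:H}, and let $w^*$ be any minimizer of $\norm{\,\cdot-u^\eta}^2+\Rcal$. Consider
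\[
\Rcal_\lambda:=\Rcal+\lambda\norm{\,\cdot-w^*}^2\qquad\text{for }\lambda\in\Lambda:=(0,1]\subset\R.
\]
This family satisfies \eqref{eq:H} and $(i)$, with constant recovery sequences and $\overline\Rcal_0=\Rcal$. Since $K_\lambda=\{w^*\}$ for all $\lambda\in\Lambda$, we have $\Ical^{\rm rlx}(0)=\Ecal(w^*)$. Unless $\Ecal$ is constant on $\overline K_0$, one can therefore choose $w^*\in\overline K_0$ such that $\overline\Ical(0)<\Ical^{\rm rlx}(0)$.
\end{example}

To finish, we indicate what the proof owes to earlier work. Without the member $L+\overline\Scal_\lambda(w)$, the chain \eqref{eq:chain} is the standard argument for the convergence of minimizers; see \cite[Chapter~7]{Dal93}, or the proof of \cite[Theorem~1]{BLS26} for a recent instance under Mosco-convergence. It is also classical that, if a sum of lower semicontinuous terms converges to its value at the limit point, then so does each term. This principle underlies the stability theory for Tikhonov regularization of Engl, Kunisch, \& Neubauer \cite{EKN89}, and it is used in \cite[Section~3]{HKB18} and in the original proof in \cite{DFKS23}. In those works, it is applied to the splitting into fidelity term and regularizer, as a step towards strong convergence. Our contribution is to apply it to the splitting \eqref{eq:recenter} instead. One of the summands is then the quantity whose limit is sought, so the convergence of minimizers and the passage to the limit in the upper level become a single step, common to both bounds.

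\begin{thebibliography}{99}

\bibitem{Att84}
H.~Attouch.
\newblock {\em Variational convergence for functions and operators}.
\newblock Pitman, Boston, MA, 1984.

\bibitem{Bac15}
M.~Ba\v{c}\'ak.
\newblock Convergence of nonlinear semigroups under nonpositive curvature.
\newblock {\em Trans. Amer. Math. Soc.}, 367(6):3929--3953, 2015. arXiv:1211.0414.

\bibitem{BBF93}
M.~Belloni, G.~Buttazzo, and L.~Freddi.
\newblock Completion by gamma-convergence for optimal control problems.
\newblock {\em Ann. Fac. Sci. Toulouse Math. (6)}, 2(2):149--162, 1993.

\bibitem{BLS26}
K.~Bounja, L.~Laayouni, and A.~Sakat.
\newblock A {M}osco sufficient condition for intrinsic stability of non-unique convex empirical risk minimization.
\newblock {\em Preprint, arXiv:2601.17646}, 2026.

\bibitem{Dal93}
G.~Dal~Maso.
\newblock {\em An introduction to {$\Gamma$}-convergence}.
\newblock Birkh\"auser, Boston, MA, 1993.

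\bibitem{DFKS23}
E.~Davoli, R.~Ferreira, C.~Kreisbeck, and H.~Sch\"onberger.
\newblock Structural changes in nonlocal denoising models arising through bi-level parameter learning.
\newblock {\em Appl. Math. Optim.}, 88(1):Paper No.~9, 2023. Statement numbers refer to arXiv:2209.06256.

\bibitem{DSV16}
J.~C. De~Los~Reyes, C.-B. Sch\"onlieb, and T.~Valkonen.
\newblock The structure of optimal parameters for image restoration problems.
\newblock {\em J. Math. Anal. Appl.}, 434(1):464--500, 2016.

\bibitem{EGS23}
M.~J. Ehrhardt, S.~Gazzola, and S.~J. Scott.
\newblock On optimal regularization parameters via bilevel learning.
\newblock {\em Preprint, arXiv:2305.18394}, 2023.

\bibitem{EKN89}
H.~W. Engl, K.~Kunisch, and A.~Neubauer.
\newblock Convergence rates for {T}ikhonov regularisation of non-linear ill-posed problems.
\newblock {\em Inverse Problems}, 5(4):523--540, 1989.

\bibitem{HKB18}
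G.~Holler, K.~Kunisch, and R.~C. Barnard.
\newblock A bilevel approach for parameter learning in inverse problems.
\newblock {\em Inverse Problems}, 34(11):115012, 2018.

\bibitem{ROF92}
L.~I. Rudin, S.~Osher, and E.~Fatemi.
\newblock Nonlinear total variation based noise removal algorithms.
\newblock {\em Phys. D}, 60(1-4):259--268, 1992.

\end{thebibliography}

\end{document}
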